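\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
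\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Split regular covers of surface singularities]{Split regular covers of surface singularities in all residue characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which surface singularities of positive residue characteristic $p$ have a split finite cover by a regular scheme. A $2$-dimensional Noetherian local ring has such a cover if and only if its completion is a splinter, and this happens if and only if its minimal resolution has one of the shapes in Hara's list for $p$. For a rational double point with perfect residue field, the condition is that $p$ be a good prime for the Dynkin diagram. The covers also exist globally on arithmetic surfaces. As an application, we classify the $2$-dimensional BCM-regular singularities of mixed characteristic.
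\end{abstract}

\maketitle

\section{Introduction}

A normal complex surface singularity is a finite image of a smooth germ exactly when it is a quotient singularity, and this can be read off from its minimal resolution \cite{Bri}. The trace splits any such cover. In residue characteristic $p>0$, splitting becomes a real condition. By a \emph{split regular cover} of a scheme $X$ we mean a finite surjective morphism $\pi\colon Y\to X$ such that $Y$ is regular and $\OO_X\to\pi_*\OO_Y$ has an $\OO_X$-linear retraction. Carvajal-Rojas, Ma, Polstra, Schwede and Tucker proved that every excellent, strictly Henselian rational double point of mixed characteristic $(0,p>5)$ has a split regular cover \cite[Theorem A]{CMPST}. We replace all of these hypotheses by a necessary and sufficient condition.

Let $(R,\m,k)$ be a $2$-dimensional Noetherian local ring with $\operatorname{char}k=p>0$, and write $\check R$ for the completion of its strict Henselization. We call $R$ \emph{admissible} if $\check R$ is normal and the exceptional locus of its minimal resolution has the following two properties.
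\begin{itemize}
\item It consists of projective lines over $k^{\mathrm{sep}}$, crossing transversally at rational points.
\item Its dual graph is either a chain (possibly empty), or a star with three arms of type
\[
\begin{cases}
(2,2,n),\ n\ge2, & \text{with } p\neq2,\\
(2,3,3)\text{ or }(2,3,4), & \text{with } p\neq 2,3,\\
(2,3,5), & \text{with } p\ne 2,3,5.
\end{cases}
\]
\end{itemize}
Here the type of a star lists the absolute values of the determinants of the intersection matrices of its arms. Our main theorem is the following. Its proof is completed in Section~\ref{sec.descent}.

\begin{Theoremx}\label{thmA}
Let $(R,\m,k)$ be a $2$-dimensional Noetherian local ring with $\operatorname{char}k=p>0$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item There is a finite split extension $R\subset T$ with $T$ a regular domain.
\item $R$ is a pure subring of a regular ring.
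\item $\widehat R$ is a splinter.
\item $R$ is admissible.
\item $\check R\cong A^G$ with $A=W[[u,v]]/(p-Q)$. Here $W$ is a Cohen ring of $k^{\mathrm{sep}}$, $G\subset\GL_{2,W}$ is a finite flat linearly reductive subgroup scheme, $Q\in(u,v)$ is $G$-invariant, and $G$ acts freely on the punctured spectrum of the regular local ring $A$.
\end{enumerate}
\end{Theoremx}

The ring $R$ need not be excellent, Henselian or Gorenstein, and $k$ need not be perfect. If $R$ is excellent, (c) is equivalent to $R$ being a splinter.

Say that a rational double point $R$ has type $\mathrm A_n$, $\mathrm D_n$ or $\mathrm E_n$ if the exceptional curves over $\check R$ are projective lines over $k^{\mathrm{sep}}$ forming that diagram. Every rational double point has such a type if $k$ is perfect or $p>3$; see Proposition~\ref{prop.gr}. The diagrams $\mathrm D_n$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ are stars of types $(2,2,n-2)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Thus we obtain the sharp form of \cite[Theorem A]{CMPST}.

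\begin{corollary}
An excellent rational double point of residue characteristic $p>0$ has a split regular cover if and only if it has type $\mathrm A_n$, or type $\mathrm D_n$ with $p\ge3$, or type $\mathrm E_6$ or $\mathrm E_7$ with $p\ge5$, or type $\mathrm E_8$ with $p\ge7$.
\end{corollary}

In equal characteristic $p$, the list above is Hara's classification of strongly $F$-regular surface singularities \cite{Hara}, which Kawakami and Sato have extended to $F$-finite rings with imperfect residue fields \cite{KS}. Over an algebraically closed field, these singularities are the linearly reductive quotients \cite{Has,LMM}. Regular covers that need not split were constructed by Artin for all rational double points over such a field \cite{Art}.

In mixed characteristic, klt surface singularities with $p>5$ are BCM-regular \cite{MSTWW}, so the excellent strictly Henselian ones have split regular covers by \cite[\S5]{CMPST}. Hayashi \cite{Hay} recently obtained presentations $A^G$ as in (e), over algebraically closed residue fields, for the hypersurfaces given by the standard ADE equations when $p$ is an odd good prime. In the negative direction, a rational double point with $p=3$ that is not a splinter appears in \cite[\S4]{CMPST}, and Yamaguchi \cite{Yam} has studied the BCM-regularity of diagonal hypersurfaces. The resolution graph does not determine a singularity of mixed characteristic, because the element $p$ can sit in $\m$ in many ways. Theorem~\ref{thmA} shows that the position of $p$ never affects the existence of a split regular cover.

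The argument that removes the Henselian hypothesis also gives a global statement.

\begin{Theoremx}\label{thmB}
Let $X$ be a normal integral scheme of dimension $2$. Assume that $X$ is quasi-projective over $\ZZ$, or projective over an excellent local ring of positive residue characteristic. Then $X$ has a split regular cover if and only if its local rings are splinters, if and only if its singular points are admissible.

In particular, a $2$-dimensional domain of finite type over $\ZZ$ is a splinter if and only if it is a direct summand of a module-finite regular extension.
\end{Theoremx}

\begin{example}
The first condition in the definition of admissibility is needed. For $V=\ZZ[s,t]_{(2)}$, the ring $V[[x,y]]/(x^2+sy^2+4t)$ is resolved by one blowup, and its graph is a single vertex. The exceptional curve is a geometrically non-reduced conic, so there is no split regular cover.

Theorem~\ref{thmA} is also special to dimension $2$. The ring $\ZZ_p[[x,y,z]]/(xy-pz)$ is a direct summand of the regular ring $\ZZ_p[[a,b,c,d]]/(p-ac)$, via $(x,y,z)=(ad,bc,bd)$. It has no finite regular cover, since the divisors $V(x,p)$ and $V(y,z)$ meet in codimension $3$.
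\end{example}

In Section~\ref{sec.class} we show that the cover attached to the whole class group of a klt singularity is regular or a double point. In the inadmissible cases, an equation of degree $p$ gives an extension of this double point that does not split. In Section~\ref{sec.covers} we construct $A$ and $G$ in the admissible cases. In Section~\ref{sec.descent} we pass from $\check R$ to $R$ and to surfaces, and Section~\ref{sec.BCM} contains the application to BCM-regularity.

\section{Preliminaries}

\subsection{Splinters}\label{ss.splinters}

A Noetherian ring $R$ is a \emph{splinter} if every finite ring map $R\to S$ that is surjective on spectra splits as a map of $R$-modules. Splinters localize, and a local splinter is a normal domain. Regular rings are splinters by the direct summand theorem \cite{And}, and hence so are their Noetherian pure subrings. The strict Henselization of a local splinter is a splinter, and so is the completion of an excellent local splinter \cite[Theorems B and C]{DT}. In particular, if $\widehat R$ is a splinter, then so is $\check R$.

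The next argument is modeled on the one used for cyclic covers in \cite{Car} and \cite[\S5]{CMPST}.

\begin{lemma}\label{lem.ascent}
Let $(R,\m)\subset(R',\m')$ be a finite extension of local rings. Suppose that $\Hom_R(R',R)$ is freely generated over $R'$ by a map $\tau$ with $\tau(\m')\subset\m$. If $R$ is a splinter, then so is $R'$. This applies to $R'=R[t]/(g)$ whenever $g$ is monic and irreducible modulo $\m$.
\end{lemma}
\begin{proof}
Let $R'\to S$ be finite and surjective on spectra, and choose an $R$-linear $\phi\colon S\to R$ with $\phi(1)=1$. By adjunction, $\phi=\tau\circ\psi$ for some $R'$-linear $\psi\colon S\to R'$. Since $\tau(\psi(1))=1$, the element $\psi(1)$ is a unit, so $R'\to S$ splits. For the last assertion, the dual of $R[t]/(g)$ is free of rank one, and $\m'=\m R'$.
\end{proof}

\subsection{Surface singularities}\label{ss.surfaces}

For the rest of this section, $(R,\m,k)$ is a complete normal local domain of dimension $2$. If $R$ is numerically klt, then it is a rational singularity \cite[Proposition 2.28]{Kol}. If $R$ is rational, then $\Cl(R)$ is finite, and any set of exceptional curves on a resolution can be contracted. The result is a normal projective $R$-scheme with rational singularities, on which a line bundle of degree zero on every exceptional curve is trivial \cite[1.2, 12.1, 17.1, 27.1]{Lip}. If $\operatorname{char}k>0$ and $R$ is a splinter, then $R$ is rational and klt \cite[Proposition 6.10]{BMP}.

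We recall the standard construction of a plt blowup.

\begin{lemma}\label{lem.plt}
If $R$ is klt, there is a projective birational morphism $f\colon Z\to\Spec R$ with $Z$ normal and with a single exceptional curve $E$, such that $(Z,E)$ is plt and $(K_Z+E)\cdot E<0$.
\end{lemma}
\begin{proof}
Take a nontrivial log resolution $\widetilde Z$, with exceptional curves $E_i$ of log discrepancies $l_i>0$. Choose a $\QQ$-divisor $F=\sum f_iE_i$ with $-F$ ample. After perturbing and scaling $F$, we have $f_i\le l_i$ with equality for exactly one index, say $i=0$. Let $g\colon\widetilde Z\to Z$ contract the other curves, and let $E=g(E_0)$. Put $B=\sum(1-l_i+f_i)E_i$, so that $K_{\widetilde Z}+B\equiv F$, and write $g^*(K_Z+E)=K_{\widetilde Z}+B'$. The divisor $B'-B$ is $g$-exceptional and $g$-nef, so $B'\le B$. Hence $(Z,E)$ is plt. Finally, $(K_Z+E)\cdot E=l_0E^2<0$.
\end{proof}

Fix any $(Z,E)$ with these properties. We use the local description of plt pairs \cite[3.35 and Theorem 3.36]{Kol}. The curve $E$ is regular. Over a singular point $P$ of $Z$, the minimal resolution of $Z$ has a chain of projective lines over $k(P)$, and the strict transform of $E$ meets one end of it. All crossings are transverse, with residue field $k(P)$. Conversely, such a configuration always contracts to a plt pair. Let $a_P$ be the absolute value of the determinant of the chain, computed over $k(P)$, and put $a_P=1$ if $Z$ is regular at $P$. Then
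\[
(K_Z+E)|_E=K_E+\Delta,\qquad \Delta=\sum_P(1-1/a_P)P,
\]
so $\deg(K_E+\Delta)<0$. We call $P$ \emph{marked} if $a_P>1$.

For each closed point $P\in E$ there is a prime divisor $D_P$ on $Z$ with $D_P|_E=P/a_P$. Indeed, take a curve transverse to the far end of the chain at a general $k(P)$-point, or transverse to $E$ at $P$ if $a_P=1$. It meets the exceptional locus nowhere else, because $R$ is Henselian. By \cite[12.1]{Lip}, $\Cl(\OO_{Z,P})$ embeds in the cokernel of the intersection matrix of the chain, which has order $a_P$. Hence $D_P$ generates it. It follows that a Weil divisor $D$ not involving $E$ is Cartier at $P$ if and only if $D|_E$ has integral coefficient at $P$. Let $\LL$ be the quotient of $\bigoplus_P\ZZ\cdot(P/a_P)$ by the principal divisors of $E$.

\begin{lemma}\label{lem.restrict}
Restriction gives an isomorphism $\Cl(Z)\cong\LL$. For every Weil divisor $D$ on $Z$ not involving $E$, it also gives an isomorphism
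\[
H^0(Z,D)/H^0(Z,D-E)\cong H^0(E,\lfloor D|_E\rfloor).
\]
In particular, $H^0(E,\OO_E)=k$.
\end{lemma}
\begin{proof}
The divisors $D_P$ show that $\Cl(Z)\to\LL$ is onto. If $D|_E$ is principal, then $D$ is Cartier of degree zero on $E$, and hence principal.

Next, restriction of functions gives an exact sequence
\[
0\to\OO_Z(D-E)\to\OO_Z(D)\to\OO_E(\lfloor D|_E\rfloor)\to0.
\]
To check surjectivity at $P$, we may assume $D=-jD_P$ with $1\le j\le a_P$. Then $\OO_Z(D)$ contains the invertible sheaf $\OO_Z(-a_PD_P)$, which maps onto $\OO_E(-P)$.

If $D\cdot E>0$, then $\deg\lfloor D|_E\rfloor>-\deg\Delta>\deg K_E$, so $H^1(E,\lfloor D|_E\rfloor)=0$. Suppose now that $D\cdot E\ge0$, and apply this to divisors linearly equivalent to $D-mE$ with $m\ge1$. We find that $H^1(Z,D-(m+1)E)\to H^1(Z,D-mE)$ is onto. These groups vanish for $m\gg0$, since $-E$ is ample. So $H^1(Z,D-E)=0$, which gives the isomorphism. If $D\cdot E<0$, both sides are zero.
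\end{proof}

\subsection{The class group cover}\label{ss.cox}

Keep the notation above. Write $\Cl(R)$ as a direct sum of cyclic groups generated by divisors $D_i$ of orders $n_i$, and fix isomorphisms $R(n_iD_i)\cong R$. As for a cyclic cover, these choices make
\[
C=\bigoplus_{[D]\in\Cl(R)}R(D)
\]
a finite $\Cl(R)$-graded $R$-algebra. Each nonzero homogeneous $s\in R(D)$ has the effective zero divisor $D+\operatorname{div}(s)$, and zero divisors add under products. So a homogeneous element of nonzero degree has a power in $\m$. Thus $C$ is complete local, with maximal ideal $\n=\m\oplus\bigoplus_{[D]\ne0}R(D)$. Since $\Hom_R(R(D),R)=R(-D)$, the projection $C\to R$ freely generates $\Hom_R(C,R)$. By Lemma~\ref{lem.ascent}, \emph{if $R$ is a splinter, then so is $C$.}

For homogeneous $s\neq0$, let $\nu(s)$ be the coefficient of $E$ in the pullback of its zero divisor. We call it the \emph{weight} of $s$. The weights form a discrete subset of $\QQ_{\ge0}$. Let $F^\lambda$ be the ideal spanned by the homogeneous elements of weight at least $\lambda$, and let $\gr C=\bigoplus_\lambda F^\lambda/F^{>\lambda}$.

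A weight $\lambda$ can occur in $R(D)$ only if $D'=f^*D-\lambda E$ is integral. In that case $F^\lambda\cap R(D)=H^0(Z,D')$ and $F^{>\lambda}\cap R(D)=H^0(Z,D'-E)$. Such pairs $([D],\lambda)$ correspond bijectively to the classes $[D']\in\Cl(Z)$. Lemma~\ref{lem.restrict} therefore gives
\[
\gr C\cong\bigoplus_{[L]\in\LL}H^0(E,\lfloor L\rfloor).\tag{$*$}
\]
Under this identification, the product of two graded pieces is the multiplication of sections, followed by the isomorphism given by a linear equivalence.

\section{Classification of two-dimensional splinters}\label{sec.class}

In this section, $(R,\m,k)$ is a complete normal local domain of dimension $2$, with $k$ separably closed of characteristic $p>0$. We first compute $\gr C$. Over $\mathbb C$, the resulting rings are those of Neumann \cite{Neu} and Geigle--Lenzing \cite{GL}.

\begin{proposition}\label{prop.gr}
Let $R$ be klt, with $(Z,E)$ and $C$ as above. One of the following holds.
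\begin{enumerate}[\upshape(i)]
\item $E\cong\PP^1_k$, and there are at most two marked points, all rational. The minimal resolution of $R$ has a chain of projective lines over $k$.
\item $E\cong\PP^1_k$, and there are three marked points, all rational. The minimal resolution of $R$ has a star of projective lines over $k$. Its type $(2,b,c)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\item $k$ is imperfect, $p\le3$, and either $E\not\cong\PP^1_k$ or some marked point is not rational.
\end{enumerate}
In cases {\upshape(i)} and {\upshape(ii)}, the lines cross transversally at rational points. In case {\upshape(i)}, $\gr C=k[u,v]$. In cases {\upshape(ii)} and {\upshape(iii)},
\[
\gr C=k[x,y,z]/(\alpha x^2+\beta y^b+\gamma z^c),\qquad \alpha,\beta,\gamma\in k^\times,\quad 2\le b\le c,
\]
where $b=c=3$ in case {\upshape(iii)} if $p=3$. The variables and the relation are $\LL$-homogeneous.
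\end{proposition}
\begin{proof}
Since $H^0(E,\OO_E)=k$ and $\deg K_E<0$, the curve $E$ is a regular plane conic \cite[Lemma 10.6]{Kol}, and $\Pic E\cong\ZZ$. Also $\deg\Delta<2$, so the marked points have total degree at most $3$. Let $S$ be the section ring of the ample generator of $\Pic E$. Every element of $\LL$ is uniquely the sum of an element of $\Pic E$ and a divisor $\sum e_PP/a_P$ with $0\le e_P<a_P$. Hence $(*)$ gives
\[
\gr C=S[x_P: P\text{ marked}]/(x_P^{a_P}-g_P),
\]
where $x_P$ has divisor $P/a_P$ and $g_P\in S$ is an equation of $P$.

Suppose that $E\cong\PP^1_k$, so $S=k[s,t]$, and that all marked points are rational. The $g_P$ are pairwise independent linear forms, which gives the stated rings. Let $\widetilde Z$ be the minimal resolution of $Z$. With at most two marked points, its exceptional locus over $R$ is a chain of lines with transverse rational crossings, and it remains so when $(-1)$-curves are contracted. With three, it is a star, and $\sum1/a_P>1$ gives the list of types. The central curve has self-intersection at most $E^2-\sum1/a_P<-1$, so $\widetilde Z$ is the minimal resolution of $R$.

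Suppose next that $E\cong\PP^1_k$ and that a marked point $P$ is not rational. Its degree is a power of $p$, so $\deg P=p\le3$, and $g_P=\alpha s^p+\beta t^p$ in any coordinates. If $p=3$, then $\deg\Delta<2$ forces $P$ to be the only marked point and $a_P=2$. The relation is $x_P^2=\alpha s^3+\beta t^3$. If $p=2$, there is at most one other marked point, which is rational, say $t=0$. The relation is $x_P^{a_P}=\alpha s^2+\beta z^{2n}$, where $t=z^n$ and $n\ge1$.

Finally, suppose that $E\not\cong\PP^1_k$. Then all its points have even degree, and $S=k[s,t,w]/(q)$ for a quadratic form $q$. As $k$ is separably closed, $E$ is geometrically non-reduced. So $p=2$, and in any coordinates $q$ is diagonal with nonzero coefficients. There is at most one marked point. It has degree $2$, so we may assume that it is cut out by $w$. The relation is $q(s,t,z^n)=0$ with $n\ge1$.
\end{proof}

We lift the variables to $\Cl(R)$-homogeneous elements of $C$, denoted by the same letters. In cases (ii) and (iii), we rescale $\nu$ so that $x,y,z$ have weights $1/2,1/b,1/c$.

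\begin{lemma}\label{lem.monomials}
The ideal $F^\lambda$ is generated by the monomials of weight at least $\lambda$. In particular, the variables generate $\n$. In cases {\upshape(ii)} and {\upshape(iii)}, $x\notin(y,z)$.
\end{lemma}
\begin{proof}
If $I$ is the ideal generated by these monomials, then $F^\lambda=I+F^\mu$ for all $\mu\ge\lambda$. Since $\bigcap F^\mu=0$, Chevalley's lemma shows that each power of $\n$ contains some $F^\mu$. Hence $F^\lambda=I$.

Suppose that $x=sy+tz$. If one of the two terms has order less than $\nu(x)$ in the filtration, then their initial forms cancel. As $y,z$ is a regular sequence in $\gr C$, we can raise their orders by subtracting a multiple of $(z,-y)$ from $(s,t)$. After finitely many steps we get $x\in(y,z)$ in $\gr C$, which is false.
\end{proof}

The next result is the obstruction to splitting. In characteristic $p$, one kills a cohomology class by solving an additive equation, as in the equational lemma of Hochster and Huneke \cite{HH}. In mixed characteristic the $p$-th power is not additive, but the hypothesis on the weights will allow us to absorb the cross terms.

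\begin{proposition}\label{prop.obstruction}
Let $(C,\n)$ be any complete local ring of dimension $2$ and residue characteristic $p$, with $\n=(x,y,z)$ and $x\notin(y,z)$. Assign integer weights $w_x,w_y,w_z\ge p$ to $x,y,z$, with $w_x=w_y+w_z-1$. Suppose that $x^2$ lies in the ideal generated by the other monomials of weight at least $2w_x$. Then $C$ is not a splinter.
\end{proposition}
\begin{proof}
We may assume that $C$ is a normal domain. After moving the multiples of $x^2$ to one side and dividing by a unit, we may assume that the monomials in the hypothesis have degree at most $1$ in $x$. In particular, $x^2\in(y,z)$, so $y,z$ is a system of parameters.

Let $L^n\subset C_{yz}$ be the $C$-submodule generated by the Laurent monomials $x^iy^jz^l$ of weight at least $n$, with $i\in\{0,1\}$ and $j,l\in\ZZ$. The hypothesis gives $L^mL^n\subset L^{m+n}$. We also have
\[
p\in\n\subset L^p,\qquad \eta:=\frac{x}{yz}\in L^{-1}.
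\]
A monomial as above lies in $C_y$ or in $C_z$ unless $j,l<0$. In the latter case it is $\eta$, or has weight at most $-1-p$. Therefore
\begin{equation}\label{eq.cech}
L^n=(L^n\cap C_z)+(L^n\cap C_y)\ \text{ for } n\ge0,\qquad L^{-p}\subset C_z+C_y+C\eta.
\end{equation}

Let $M\subset C_{yz}[t]$ be the $C$-module of polynomials $g(t+\eta)-h(t)$, where $g\in C_z[t]$ and $h\in C_y[t]$ have degree less than $p$. We claim that $M$ contains every polynomial $\sum_{j=0}^dc_jt^j$ with $d<p$ and $c_j\in L^j$. Indeed, write $c_d=c'+c''$ with $c'\in L^d\cap C_z$ and $c''\in L^d\cap C_y$, and subtract $c'(t+\eta)^d+c''t^d\in M$. This removes the top term and changes $c_j$ by a multiple of $c'\eta^{d-j}\in L^j$. The claim follows by induction on $d$.

For $0<j<p$ we have $\binom pj\eta^{p-j}\in L^pL^{j-p}\subset L^j$. So $(t+\eta)^p-t^p-\eta^p\in M$. Moreover, $M$ contains $C_z$, $C_y$ and $\eta=(t+\eta)-t$, so it contains $\eta^p$ by \eqref{eq.cech}. Thus $(t+\eta)^p-t^p\in M$. In other words, there are \emph{monic} polynomials $g\in C_z[t]$ and $h\in C_y[t]$ of degree $p$ with
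\[
g(t+\eta)=h(t).
\]

Adjoin a root $\theta$ of $h$ to the fraction field of $C$, and let $T$ be the normalization of $C$ in the resulting field. It is finite over $C$. We have $\theta\in T_y$ and $\theta+\eta\in T_z$. Since $y\eta\in C_z$ and $z\eta\in C_y$, both $y\theta$ and $z(\theta+\eta)$ lie in $T_y\cap T_z=T$. Hence
\[
x=y\cdot z(\theta+\eta)-z\cdot y\theta\in(y,z)T.
\]
As $x\notin(y,z)C$, the extension $C\subset T$ does not split.
\end{proof}

\begin{theorem}\label{thm.necessary}
If $R$ is a splinter, then $R$ is admissible.
\end{theorem}
\begin{proof}
The ring $R$ is klt, and its class group cover $C$ is a splinter. Suppose that $R$ is not admissible. Then we are in case (ii) or (iii) of Proposition~\ref{prop.gr}, and
\[
p=2,\qquad\text{or}\quad p=b=3,\qquad\text{or}\quad (p,b,c)=(5,3,5).
\]
By Lemma~\ref{lem.monomials}, $\n=(x,y,z)$ and $x\notin(y,z)$. For any lifts of the coefficients,
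\[
\alpha x^2+\beta y^b+\gamma z^c\in J,
\]
where $J$ is generated by the monomials $x^iy^jz^l$ with $i/2+j/b+l/c>1$. These facts, and the splinter property, are preserved by the free extensions in Lemma~\ref{lem.ascent}. So we may enlarge $C$ and choose the lifts $\alpha,\beta,\gamma$ to be $p$-th powers of units. In each case we contradict Proposition~\ref{prop.obstruction}.

\smallskip\noindent\emph{Case 1: $p=2$.} Here $J\subset\n^3$. Since $2\in\n$, the relation is congruent modulo $\n^3$ to the square of a linear form in which $x$ has unit coefficient. Taking this form as the new $x$, we get $x^2\in\n^3$. Use the weights $(3,2,2)$.

\smallskip\noindent\emph{Case 2: $p=b=3$.} Here $J\subset x\n^2+\n^4$. If $c=3$, replace $y$ by $\beta^{1/3}y+\gamma^{1/3}z$. Since $3\in\n$, we get $x^2\in(y^3)+x\n^2+\n^4$ for every value of $c$. Use the weights $(6,4,3)$.

\smallskip\noindent\emph{Case 3: $(p,b,c)=(5,3,5)$.} Use the weights $(15,10,6)$.
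\end{proof}

\section{Finite covers of admissible singularities by regular schemes}\label{sec.covers}

In this section we prove that (d) implies (e) in Theorem~\ref{thmA}. Let $k$ be separably closed of characteristic $p>0$, with Cohen ring $W$. For a chain, the class group cover is already regular. For a star, we find an exact equation for this cover and then substitute Klein's invariant forms into it and into an expression for $p$. This substitution is used for $\mathrm E_8$ in \cite[\S4]{CMPST}, and for the other ADE equations in \cite{Hay}. We need it in an equivariant form.

\begin{lemma}\label{lem.Klein}
Let $(2,b,c)$ be a type of star that is admissible for $p$, and put
\[
\TT=\{(\lambda_1,\lambda_2,\lambda_3)\in\mathbb G_{m,W}^3:\lambda_1^2=\lambda_2^b=\lambda_3^c\}.
\]
There are a closed subgroup scheme $H\subset\GL_{2,W}$ and a faithfully flat homomorphism $\chi\colon H\to\TT$ with the following properties. The kernel $N$ is finite, flat and linearly reductive, and acts freely on $\mathbb A^2_W\setminus V(u,v)$. Moreover,
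\[
W[u,v]^N=W[x,y,z]/(x^2+y^b+z^c),
\]
where $x,y,z$ are forms on which $H$ acts through the three components of $\chi$.
\end{lemma}
\begin{proof}
Suppose that $b=2$, so $p\neq2$. Put
\[
x=(u^c-v^c)/2,\qquad y=\sqrt{-1}\,(u^c+v^c)/2,\qquad z=uv.
\]
Let $H$ be generated by the exchange of $u$ and $v$ and by the group scheme of matrices $\operatorname{diag}(\lambda,\mu)$ with $\lambda^c=\mu^c$. These map to $(-1,1,1)$ and to $(\lambda^c,\lambda^c,\lambda\mu)$, respectively. So $\chi$ is faithfully flat, with kernel $\mu_c\subset\SL_2$. The invariant ring of this kernel is $W[u^c,v^c,uv]$, as required.

Suppose that $b=3$. For $c=3,4,5$, let $\Gamma$ be the binary tetrahedral, octahedral or icosahedral group, respectively. Its order is prime to $p$. Klein's matrices for $\Gamma$ have entries in $\ZZ[1/|\Gamma|,\zeta_{|\Gamma|}]\subset W$. The commutator subgroup $N$ has index $3,2,1$, respectively. It acts freely off the origin in each fiber, since a nontrivial element of $\SL_2$ of finite order prime to $p$ has no eigenvalue $1$.

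By \cite{Kle}, in characteristic zero the invariant ring of $N$ is generated by three $\Gamma$-semi-invariant forms with a single relation, as follows. Put $t=uv(u^4-v^4)$ and $\Phi_\pm=u^4\pm2\sqrt{-3}\,u^2v^2+v^4$. Then
\begin{align*}
c=3&:\quad (x,y,z)=(t,\Phi_+,\Phi_-), & 12\sqrt{-3}\,x^2&=y^3-z^3,\\
c=4&:\quad (x,y,z)=\bigl((\Phi_+^3+\Phi_-^3)/2,\ \Phi_+\Phi_-,\ t\bigr), & x^2&=y^3-108z^4.
\end{align*}
For $c=5$, the relation is $x^2+y^3=1728z^5$, with
\begin{align*}
x&=u^{30}+v^{30}+522(u^{25}v^5-u^5v^{25})-10005(u^{20}v^{10}+u^{10}v^{20}),\\
y&=-u^{20}-v^{20}+228(u^{15}v^5-u^5v^{15})-494u^{10}v^{10},\\
z&=uv(u^{10}+11u^5v^5-v^{10}).
\end{align*}
Rescaling the forms by units of $W$ turns each relation into $x^2+y^3+z^c=0$. Modulo $p$, the forms $y$ and $z$ are nonzero and have different zero sets, so they are algebraically independent. Since $k[x,y,z]/(x^2+y^3+z^c)$ is a $2$-dimensional domain, the map
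\[
W[x,y,z]/(x^2+y^3+z^c)\to W[u,v]^N
\]
is injective modulo $p$. In each degree both sides are free of the same rank, so the map is an isomorphism.

Let $H=\Gm\cdot\Gamma$, a disjoint union of $|\Gamma|/2$ copies of $\Gm$. Its action on $x,y,z$ defines $\chi$. The group $\TT$ is a disjoint union of $6c/\operatorname{lcm}(6,c)=[\Gamma:N]$ copies of $\Gm$. The degrees of $x,y,z$ have greatest common divisor $2$, so $\chi$ is the squaring map on identity components. Thus $\chi$ is finite \'etale. Its kernel is $N$, by Galois theory over the fraction field of $W$. The image therefore has $[\Gamma:N]$ components, and is all of $\TT$.
\end{proof}

\begin{theorem}\label{thm.quotient}
Let $R$ be a complete admissible local ring with residue field $k$. Then $R\cong A^G$ as in Theorem~\ref{thmA}{\upshape(e)}.
\end{theorem}
\begin{proof}
If $R$ is regular, take $G=1$. Otherwise, the weighted graph of $R$ is that of a complex quotient singularity \cite{Bri}. Discrepancies depend only on this graph, so $R$ is klt. Contract all curves of the minimal resolution except the central one, or except any one curve in the case of a chain. This gives a pair $(Z,E)$ as in Section~\ref{ss.surfaces}, which falls under case (i) or (ii) of Proposition~\ref{prop.gr}. Fix a coefficient map $W\to R$.

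Suppose first that the graph is a star. As $p\nmid2b$, we can rescale the relation and the variables $x,y$ so that $\alpha=\beta=\gamma=1$. We claim that the homogeneous lifts $x,y,z\in C$ can be chosen so that
\[
g:=x^2+y^b+z^c=0\quad\text{in }C.
\]
In $\gr C$, every monomial of weight greater than $1$ lies in the ideal $(2x,by^{b-1},cz^{c-1})$. If $p\nmid c$, this holds because $(b-2)/b+(c-2)/c<1$. If $p\mid c$, then $b=2$, and the ideal is $(x,y)$, which contains $z^c$. Now suppose that $g\ne0$. It is homogeneous of some weight $\mu>1$, so
\[
g\equiv2x\xi_1+by^{b-1}\xi_2+cz^{c-1}\xi_3\pmod{F^{>\mu}}.
\]
Here $\xi_1,\xi_2,\xi_3$ have the same $\Cl(R)$-degrees as $x,y,z$, and weights larger by at least $\mu-1$. Replacing $(x,y,z)$ by $(x-\xi_1,y-\xi_2,z-\xi_3)$ raises the weight of $g$, because the terms of order at least two in the $\xi_i$ lie in $F^{2\mu-1}$. The weights are discrete and $C$ is complete, so this process converges and proves the claim.

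Put $S=W[[x,y,z]]/(x^2+y^b+z^c)$, and take $H,N,\TT,\chi$ from Lemma~\ref{lem.Klein}. If the graph is a chain, put instead $S=W[[u,v]]$, $H=\TT=\Gm^2$ and $N=1$. In both cases, $S=W[[u,v]]^N$, and there is a $\Cl(R)$-graded surjection $S\to C$. Choose $Q$ in the ideal of the variables of $S$ that maps to $p$, and replace it by its component of degree zero. Filter $S/(p-Q)$ by the weights of monomials. Its associated graded ring is a quotient of $k[x,y,z]/(x^2+y^b+z^c)$, or of $k[u,v]$, and maps onto $\gr C$. So it equals $\gr C$. The filtration is separated, and hence $S/(p-Q)\cong C$.

The variables generate $C$ over $R$, so their degrees generate $\Cl(R)$. Hence the diagonalizable group scheme $D$ with character group $\Cl(R)$ is a closed subgroup of $\TT$. Let $G=\chi^{-1}(D)$. As an extension of $D$ by $N$, it is finite, flat and linearly reductive. Put $A=W[[u,v]]/(p-Q)$. This ring has dimension $2$ and maximal ideal $(u,v)$, so it is regular. Exactness of invariants gives
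\[
A^N=S/(p-Q)=C,\qquad A^G=C^D=R.
\]
Over the punctured spectrum of $R$, the graded pieces of $C$ are invertible and $\Spec C$ is a $D$-torsor. So a stabilizer of $G$ on the punctured spectrum of $A$ lies in $N$, and is therefore trivial.
\end{proof}

\section{Covers of local rings and of arithmetic surfaces}\label{sec.descent}

It remains to produce an actual cover from the formal quotient presentations.

\begin{theorem}\label{thm.descent}
Let $\Lambda$ be a Noetherian local ring or $\ZZ$. Let $X$ be a normal integral $2$-dimensional projective $\Lambda$-scheme whose singular locus $\Sigma$ is finite. Suppose that $\OO_{X,x}$ satisfies Theorem~\ref{thmA}{\upshape(e)} for every $x\in\Sigma$. Then $X$ has a split regular cover.
\end{theorem}

We cut the cover out of a quotient of a projective bundle, following the method of Kresch and Vistoli \cite{KV}. Over $\ZZ$ we allow an extension of the number field, as in Autissier's arithmetic Bertini theorem \cite{Aut}. For this we use the following case of a theorem of Moret-Bailly, in which no condition is imposed at the archimedean place.

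\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{thm.MB}
Let $\mathcal U$ be an open subscheme of an affine space over $\ZZ[1/m]$, with nonempty fibers. For each prime $\ell\mid m$, let $K_\ell/\QQ_\ell$ be a finite Galois extension, and let $\Omega_\ell\subset\mathcal U(K_\ell)$ be nonempty, open and Galois stable. Then there are a number field $K$ and a point $h\in\mathcal U(\OO_K[1/m])$ such that, for each $\ell\mid m$, every embedding $K\to\overline{K_\ell}$ lands in $K_\ell$ and carries $h$ into $\Omega_\ell$.
\end{theorem}

The bundle will come from a known property of syzygies; compare \cite{Tak}.

\begin{lemma}\label{lem.syzygy}
Let $R$ be a $2$-dimensional Noetherian local ring with $\check R$ normal, and let $N$ be a finite reflexive $\check R$-module. There is an $R$-module $L$ of finite length such that $N$ is a direct summand of a second syzygy of $L\otimes_R\check R$.
\end{lemma}
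\begin{proof}
We first work over $\check R$. Let $\xi$ be the class of a sequence $0\to\Omega M\to F\to M\to0$ with $F$ finite free, and let $s$ be a nonzerodivisor on $M$. The preimage of $sM$ in $F$ gives an extension
\[
0\to\Omega M\to\Omega(M/sM)\to M\to0
\]
of class $s\xi$. A reflexive module is locally free on the punctured spectrum, so its $\Ext^1$ into any finite module has finite length. Taking $M=N$ and $s\ne0$ in a high power of the maximal ideal, we see that $N$ is a summand of $\Omega(N/sN)$.

Now take $M=N/sN$, and extend $s$ to a system of parameters $s,t$. The horseshoe lemma turns the extension for $t$ into
\[
0\to\Omega^2M\to\Omega^2(M/tM)\to\Omega M\to0,
\]
whose class is $t$ times a class independent of $t$. The module $\Omega M$ is reflexive, so this sequence splits once $t$ is replaced by a high power. Thus $N$ is a summand of $\Omega^2L'$, where $L'=N/(s,t)N$.

For some $n$, the module $L'$ is extended from a finite module $L$ over a finite \'etale $R/\m^n$-algebra $R_1$. The multiplication map $R_1\otimes_RR_1\to R_1$ is the projection onto a direct factor, so $L'$ is a summand of $L\otimes_R\check R$.
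\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.descent}]
Assume that $\Sigma\ne\emptyset$, and let $j\colon U=X\setminus\Sigma\to X$ be the inclusion. When a point $x\in\Sigma$ is understood, we write $\check R=A^G$ for its completed strict Henselization, and $A^\circ$ for the punctured spectrum of $A$. Since $A^\circ$ is a $G$-torsor over the punctured spectrum of $\check R$, flat base change gives
\begin{equation}\label{eq.push}
(j_*\mathcal G)_x\otimes\check R=\Gamma(A^\circ,\mathcal G|_{A^\circ})^G
\end{equation}
for every vector bundle $\mathcal G$ on $U$.

\smallskip\noindent\emph{Step 1: a vector bundle.}
Apply Lemma~\ref{lem.syzygy} to $N=A$ at each $x\in\Sigma$, obtaining modules $L_x$ of finite length. Let $\mathcal F$ be a second syzygy of $\bigoplus L_x$ in a resolution by vector bundles on $X$. After adding a trivial bundle, we may assume by Schanuel's lemma that $A$ is a summand of $\mathcal F_x\otimes\check R$ for every $x$. Then $\mathcal V=\mathcal F|_U$ is a vector bundle, say of rank $r+1\ge2$.

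The $A$-module $V=\Gamma(A^\circ,\mathcal V|_{A^\circ})$ is reflexive, hence free, and it carries an action of $G$. By the torsor property, it has $A\otimes_W\OO(G)$ as an equivariant summand. So the regular representation is a summand of the closed fiber of $V$. Projecting to it and evaluating at the identity of $G$ defines a point with trivial scheme-theoretic stabilizer in the closed fiber of $\PP(V)=\Proj\Sym V$. Hence the closed subset of that fiber on which $G$ does not act freely has dimension less than $r$.

\smallskip\noindent\emph{Step 2: an ambient scheme.}
Put
\[
\mathcal T=\bigoplus_{n\geq0}j_*\Sym^n\mathcal V,\qquad \mathcal M_n=j_*(\det\mathcal V\otimes\Sym^{n-r-1}\mathcal V).
\]
By \eqref{eq.push}, $\mathcal T_x\otimes\check R=(\Sym V)^G$. Since $G$ is finite and flat, this algebra is finitely generated over $\check R$, and $\Sym V$ is finite over it. By faithful flatness, $\mathcal T$ is an $\OO_X$-algebra of finite type, and $\bigoplus\mathcal M_n$ is a finite $\mathcal T$-module.

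Let $q\colon\bP=\Proj_X\mathcal T\to X$. Over $U$ this is $\PP(\mathcal V)$, and its base change to $\check R$ is $\PP(V)/G$. So every fiber of $q$ has pure dimension $r$. Let $\Xi\subset q^{-1}(\Sigma)$ be the union of the images of the non-free loci of Step~1. It is closed, of dimension less than $r$. The map $\PP(V)\to\bP$ is flat wherever $G$ acts freely, so $\bP\setminus\Xi$ is regular.

Twist $\mathcal F$ by a sufficiently ample line bundle on $X$. For $n>r$ sufficiently large and divisible, $\OO_\bP(n)$ is then very ample over $\Lambda$. Serre vanishing, applied to the sheaf on $\bP$ associated with $\bigoplus\mathcal M_n$, lets us also assume that
\begin{equation}\label{eq.Serre}
H^i(X,\mathcal M_{ln})=0\quad\text{for all }i,l>0.
\end{equation}
Embed $\bP$ in a projective space over $\Lambda$ using $\OO_\bP(n)$.

\smallskip\noindent\emph{Step 3: general complete intersections.}
Let $\mathbb A$ be the affine space over $\Lambda$ of $r$-tuples $h=(h_1,\dots,h_r)$ of quadrics. For a geometric point $s$ of $\Spec\Lambda$, call $h\in\mathbb A(s)$ \emph{good} if its zero scheme $Y_h\subset\bP_s$ satisfies the following conditions:
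\begin{enumerate}[(1)]
\item $Y_h$ misses $\Xi_s$;
\item $Y_h$ is finite over $X_s$;
\item at each closed point $y\in Y_h$, the $h_i$ are linearly independent in the cotangent space of $\bP_s$.
\end{enumerate}
We show that the good tuples contain a dense open subset of $\mathbb A_s$.

Condition (1) holds generally because $\dim\Xi<r$. Suppose that (2) fails over a given closed point of $X_s$, with fiber $F\subset\bP_s$. Then some $h_i$ vanishes on a positive-dimensional component of $F\cap V(h_1,\dots,h_{i-1})$. This imposes at least $3$ conditions on the quadric $h_i$, whereas $\dim X_s\le2$. So (2) holds generally.

For (3), let $y$ be a closed point at which $\bP_s$ has embedding dimension $e$; note that $e\geq r$. Quadrics surject onto $\OO_{\bP_s,y}/\m_y^2$. Hence the tuples that vanish at $y$ and violate (3) there have codimension $r+(e-r+1)=e+1$. The locus of points of embedding dimension $e$ is locally closed, of dimension at most $e$. So (3) holds generally.

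\smallskip\noindent\emph{Step 4: a regular cover.}
We construct a nonzero finite free $\Lambda$-algebra $\Lambda'$ and a point $h\in\mathbb A(\Lambda')$ with three properties: $\Lambda'$ is \'etale over the image of $\Sigma$; the scheme $(\bP\setminus\Xi)\otimes\Lambda'$ is regular; and $h$ is good at every closed point of $\Spec\Lambda'$.

If $\Lambda$ is local, Step~3 gives a good tuple over a finite separable extension of the residue field. Lift this field to a finite \'etale local $\Lambda$-algebra $\Lambda'$, and lift the tuple arbitrarily.

Let $\Lambda=\ZZ$. If $X$ is not flat over $\ZZ$, then it is a scheme over some $\mathbb F_p$, and we use that field as the base instead. Otherwise $X_\QQ$ is smooth, so $X$ and $\bP$ are smooth over some $\ZZ[1/m]$. Over $\ZZ[1/m]$, the failure of (1), (2) or (3) is a closed condition on the universal zero scheme, which is proper over $\mathbb A$. So the good tuples form an open subscheme $\mathcal U\subset\mathbb A_{\ZZ[1/m]}$, with nonempty fibers. For each $\ell\mid m$, choose a finite unramified extension $K_\ell/\QQ_\ell$ such that there is a good tuple over its residue field. Let $\Omega_\ell\subset\mathcal U(K_\ell)$ consist of the points with integral coordinates and good reduction. This set is open and Galois stable. It is nonempty, because a residue disc is Zariski dense.

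Take $K$ and $h$ from Theorem~\ref{thm.MB}, and put $\Lambda'=\OO_K$. Then $h\in\mathbb A(\Lambda')$ is good at every closed point, and $K$ is unramified at the primes dividing $m$. The scheme $\bP\otimes\Lambda'$ is \'etale over $\bP$ above those primes and smooth over $\Lambda'$ elsewhere. So all three properties hold.

In either case, let $Y=V(h)\subset\bP\otimes\Lambda'$. By (1) and (3), near each of its closed points $Y$ is cut out of a regular scheme by part of a regular system of parameters. So $Y$ is regular. By (2) and properness, $\pi\colon Y\to X\otimes\Lambda'$ is finite.

\smallskip\noindent\emph{Step 5: the splitting.}
The map $\Lambda\to\Lambda'$ splits. Base change to $\Lambda'$ preserves normality of $X$, the rings $\check R$, and \eqref{eq.push} and \eqref{eq.Serre}. We may therefore replace $X$ by $X\otimes\Lambda'$.

The $h_i$ are sections of $\OO_\bP(d)$, where $d=2n$. They form a regular sequence on each fiber of $\PP(\mathcal V)\to U$. So $\pi$ is flat over $U$, and there the Koszul complex resolves $\OO_Y$. For $l>0$, the only nonzero direct image of $\OO(-ld)$ on $U$ is $R^rq_*\OO(-ld)=(\mathcal M_{ld}|_U)^\vee$. Pushing the Koszul complex forward and dualizing gives an exact sequence of vector bundles on $U$. Applying $j_*$ to it, we obtain a complex
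\begin{equation}\label{eq.Koszul}
0\to\mathcal M_d^{\oplus\binom r1}\to\mathcal M_{2d}^{\oplus\binom r2}\to\dots\to\mathcal M_{rd}\to\mathcal Hom(\pi_*\OO_Y,\OO_X)\xrightarrow{\ \mathrm{ev}_1\ }\OO_X\to0.
\end{equation}
Here we have used $j_*\OO_U=\OO_X$ to identify the last two terms.

We claim that \eqref{eq.Koszul} is also exact at each $x\in\Sigma$. The pullbacks of the $h_i$ to $\PP(V)$ cut out a scheme finite over $A$. So the same construction gives an exact sequence of free $G$-equivariant $A$-modules, whose restriction to $A^\circ$ is the pullback of the sequence on $U$. By \eqref{eq.push}, its $G$-invariants form the stalk of \eqref{eq.Koszul} tensored with $\check R$. The claim follows because $G$ is linearly reductive.

By \eqref{eq.Serre}, the kernel of $\mathrm{ev}_1$ has a finite left resolution by sheaves without higher cohomology, so its $H^1$ vanishes. Thus $1\in H^0(X,\OO_X)$ lifts to a retraction $\pi_*\OO_Y\to\OO_X$. In particular, $\pi$ is surjective.
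\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Clearly (a) implies (b). Suppose that $R\to S$ is pure with $S$ regular, and let $I$ be the injective hull of $k$. A socle generator of $I$ is nonzero in $I\otimes_RS$. It therefore remains nonzero in $I\otimes_R\widehat{S_{\mathfrak q}}$ for some prime $\mathfrak q$, which necessarily lies over $\m$. Hence $\widehat R\to\widehat{S_{\mathfrak q}}$ is pure, and (c) holds by Section~\ref{ss.splinters}.

If (c) holds, then $\check R$ is a splinter, and Theorem~\ref{thm.necessary} gives (d). Theorem~\ref{thm.quotient} shows that (d) implies (e).

Assume (e). Then $\check R$ is a pure subring of $A$, so $\check R$ and $R$ are normal. Theorem~\ref{thm.descent}, with $\Lambda=R$ and $X=\Spec R$, gives a finite split extension of $R$ that is a product of regular domains. Since $R$ is local, a retraction sends the identity of some factor $T$ to a unit. Then $R\to T$ splits, which is (a).
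\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $X$ has a split regular cover, then its local rings are summands of regular rings, and hence are splinters. If the local rings are splinters, then so are their completions, by excellence. So the singular points are admissible by Theorem~\ref{thmA}.

Suppose that the singular points are admissible. There are finitely many of them, so in the projective case Theorems~\ref{thmA} and~\ref{thm.descent} give a split regular cover. If $X$ is quasi-projective over $\ZZ$, normalize a projective closure and resolve its singular points outside $X$ by \cite{Lip78}. The resulting projective surface has a split regular cover, which we restrict to $X$.
\end{proof}

\section{BCM-regular surface singularities}\label{sec.BCM}

Let $R$ be a complete normal local domain with absolute integral closure $R^+$, and let $B$ be a balanced big Cohen--Macaulay $R^+$-algebra. The ring $R$ is $\mathrm{BCM}_B$-regular in the sense of Ma and Schwede if and only if it is $\QQ$-Gorenstein and $R\to B$ is pure \cite[Theorem 6.12 and Proposition 6.14]{MS}. Together with Theorem~\ref{thmA}, the next result extends the theorem of \cite[\S5]{CMPST} to all residue characteristics and to non-Henselian rings.

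\begin{theorem}
Let $R$ be a $2$-dimensional complete normal local domain of residue characteristic $p>0$, and let $B$ be any balanced big Cohen--Macaulay $R^+$-algebra. Then $R$ is $\mathrm{BCM}_B$-regular if and only if it is admissible. In particular, this property does not depend on $B$, and it is equivalent to the existence of a split regular cover.
\end{theorem}
\begin{proof}
Every finite $R$-algebra whose spectrum surjects onto $\Spec R$ maps to $R^+$, and hence to $B$. So if $R\to B$ is pure, then $R$ is a splinter, and it is admissible by Theorem~\ref{thmA}.

Conversely, let $R$ be admissible. It is rational, hence $\QQ$-Gorenstein. Take $R\subset T$ as in Theorem~\ref{thmA}(a), and embed the regular local ring $T$ in $R^+$. Then $B$ is a balanced big Cohen--Macaulay $T$-algebra, so it is faithfully flat over $T$. Therefore the composite $R\to T\to B$ is pure.
\end{proof}

\end{document}
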